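\documentclass[envcountsame,envcountsect]{llncs}
\usepackage{amsmath,amssymb,enumerate}
\spnewtheorem{assumption}[theorem]{Assumption}{\bfseries}{\upshape}

\newcommand{\C}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Rel}{\mathbf{Rel}}
\newcommand{\Dom}{\mathbf{Dom}}
\newcommand{\Mat}{\mathbf{Mat}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{How to Get Canonical Fixpoints for Free}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{Relations and Domains are Algebraically Compact for All Functors}
\institute{}
\maketitle

\begin{abstract}
We show that, in standard categories of semantics, the coincidence of initial
algebras and final coalgebras needs no hypothesis on the functor. Every
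endofunctor of the category of countably based pointed domains and strict maps
is locally continuous. This category is therefore algebraically compact in
Freyd's sense, with respect to \emph{all} endofunctors. So are Scott domains
and the algebras of the usual powerdomain monads. For every infinite cardinal
$\kappa$, so are $\kappa$-based domains and relations between sets of size at
most $\kappa$. Relations may be weighted in a large class of complete
semirings, including some that admit no compatible order. On the category of
all sets and relations, a functor has a canonical fixpoint as soon as it has
any fixpoint.
\end{abstract}

\section{Introduction}\label{sec:intro}

A good part of denotational and coalgebraic semantics rests on one coincidence:
for suitable endofunctors, the initial algebra is also the final coalgebra. Such
a \emph{canonical fixpoint} solves recursive domain equations~\cite{SmythPlotkin}
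and gives trace semantics to state-based systems~\cite{HJS}. Bonchi, Milius,
Silva and Zanasi~\cite{BMSZ} use it to interpret internal transitions and to
eliminate them. In these applications the coincidence comes from two hypotheses:
the category is enriched in complete partial orders, and the functor respects
the enrichment. The authors of~\cite{BMSZ} end by asking whether the coincidence
could carry their theory without these hypotheses.

Freyd~\cite{Freyd91,Freyd92} proposed to take the coincidence as an axiom. He
called a category \emph{algebraically compact} if every endofunctor has a
canonical fixpoint. Read literally, this looks too strong for the categories
used in semantics, and Barr~\cite{Barr} observed that~\cite{Freyd91} exhibits no
non-trivial example. It has become customary to let ``every endofunctor'' range
only over enriched functors~\cite{Fiore}, or over functors internal to a
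realizability topos~\cite{FMRS,Stekelenburg}.

In this paper we prove that the literal reading holds, in ordinary set theory,
for the usual categories of domains and relations. One only has to bound the
size of their objects. To see how size can matter, let $F$ be any endofunctor of
the category of countable sets and relations. Let $\bot\subseteq\id$ be the two
relations on a one-element set $1$. We claim that $F\bot\subseteq F\id$. A set
$s\subseteq\N$ is a relation $a_s\colon 1\to\N$, its complement is a relation
$b_s\colon\N\to 1$, and
\[
 b_t\circ a_s=\begin{cases}\bot&\text{if }s\subseteq t,\\
                           \id&\text{otherwise.}\end{cases}
\]
Let $(x,y)\in F\bot$. As $F\bot=Fb_s\circ Fa_s$, for each $s$ there is
$m_s\in F\N$ with $(x,m_s)\in Fa_s$ and $(m_s,y)\in Fb_s$. The set $F\N$ is
countable, so $m_s=m_t$ for some $s\not\subseteq t$. Hence
$(x,y)\in Fb_t\circ Fa_s=F\id$. Thus a functor that violates this inclusion
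must produce uncountable sets.

We develop this observation into the following results, where $\kappa$ is any
infinite cardinal.
\begin{itemize}
\item Every functor on countably based domains, of either variance, is locally
continuous (Theorem~\ref{thm:auto}).
\item Pointed domains with a basis of size at most $\kappa$, and strict
continuous maps, form an algebraically compact category. The same holds for
algebraic domains, Scott domains, bifinite domains and continuous lattices
(Theorem~\ref{thm:dom}). In the countably based case it also holds for the
algebras of any monad that preserves the one-point domain
(Theorem~\ref{thm:em}).
\item Relations between sets of size at most $\kappa$ form an algebraically
compact category. So do weighted relations, even over semirings that cannot be
ordered (Theorem~\ref{thm:mat} and Example~\ref{ex:unordered}).
\item With no bound on size, an endofunctor of (weighted) relations has an
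initial algebra iff it has a final coalgebra iff it has a fixpoint, and then the
first two coincide (Theorem~\ref{thm:large}).
\end{itemize}
For the last category, the question of~\cite{BMSZ} gets a positive answer: the
coincidence alone implies the \emph{double dagger law} on which that paper
relies (Corollary~\ref{cor:dagger}).

\paragraph{Synopsis}
Section~\ref{sec:prelim} collects background. Section~\ref{sec:mot} describes
three functors that limit what can be true. Section~\ref{sec:auto} contains the
counting argument and its application to domains, and Section~\ref{sec:rel}
treats weighted relations. In Section~\ref{sec:internal} we return to systems
with internal transitions. The proofs of auxiliary statements are in the
appendices.

\section{Preliminaries}\label{sec:prelim}

We work in ZFC. A functor is always an ordinary functor: no enrichment or
definability is implied.

\subsection{Canonical fixpoints}

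A \emph{fixpoint} of $F\colon\C\to\C$ is an isomorphism $\iota\colon FI\to I$.
By Lambek's lemma, initial algebras and final coalgebras are fixpoints. A
fixpoint is \emph{canonical} if $\iota$ is an initial algebra and $\iota^{-1}$
is a final coalgebra. In that case, for every coalgebra $c\colon X\to FX$ and
algebra $a\colon FA\to A$, the composite $s$ of the unique homomorphisms
$X\to I\to A$ satisfies
\begin{equation}\label{eq:hylo}
 s=a\circ Fs\circ c .
\end{equation}
We call $\C$ \emph{algebraically compact} if every endofunctor of $\C$ has a
canonical fixpoint.

The \emph{initial chain} of $F$ starts at the initial object, applies $F$ at
successor ordinals and takes colimits at limit ordinals. It \emph{converges at
$i$} if the connecting morphism $F^i0\to F^{i+1}0$ is invertible. The inverse is
then an initial algebra~\cite{Adamek74}. The \emph{final chain} is dual.

\subsection{Embedding pairs and bilimits}

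A \emph{retraction pair} $(e,p)\colon X\lhd Y$ consists of $e\colon X\to Y$ and
$p\colon Y\to X$ with $p\circ e=\id$. Suppose that $\C$ has a zero object $0$
and that some retraction pairs are designated as \emph{embedding pairs}. We
require that they include the identities and the pairs $0\lhd Y$, and that they
are closed under composition. They then form a category $\E$ with initial object
$0$.

Chains will be indexed by nonzero limit ordinals. A \emph{bilimit} of a chain in
$\E$ is a colimit cocone $(e_i,p_i)_i$ in $\E$ such that, in $\C$, the $e_i$
form a colimit cocone and the $p_i$ form a limit cone. The next lemma is the
argument of Smyth and Plotkin~\cite{SmythPlotkin} for chains of any length.

\begin{lemma}\label{lem:chain}
Let $\lambda$ be an infinite cardinal such that all chains in $\E$ of length at
most $\lambda$ have bilimits. Suppose that $F\colon\C\to\C$ preserves embedding
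pairs and bilimits of $\lambda$-chains. Then its initial chain converges at
$\lambda$ to a canonical fixpoint. This fixpoint stays canonical for any
extension of $F$ to a larger category in which the zero object and the bilimits
keep their universal properties.
\end{lemma}

\subsection{Domains}

We follow~\cite{AJ}. A \emph{domain} is a continuous directed-complete poset
with a least element $\bot$, and $\ll$ is its way-below relation. A domain is
\emph{$\kappa$-based} if it has a basis of cardinality at most $\kappa$. We write
$\Dom$ for the category of domains and strict Scott-continuous maps, and
$\Dom_\kappa$ for the full subcategory of $\kappa$-based ones. The latter is
closed under products of at most $\kappa$ objects. The one-point domain is a
zero object.

A functor between order-enriched categories is \emph{locally monotone} if it
preserves the order on hom-sets. It is \emph{locally continuous} if it also
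preserves joins of $\omega$-chains. In an order-enriched category, embedding
pairs are the retraction pairs with $e\circ p\sqsubseteq\id$.

\begin{proposition}[{\cite{SmythPlotkin}, \cite[Section 3.3]{AJ}}]
\label{prop:bilim}
\begin{enumerate}
\item Every chain of embedding pairs in $\Dom$ has a cocone of embedding pairs
$(e_i,p_i)$ with
\begin{equation}\label{eq:join}
 \textstyle\bigsqcup_i e_i\circ p_i=\id .
\end{equation}
Its vertex is the limit of the projections. The union of the images of bases of
the members of the chain is a basis of the vertex.
\item Consider an order-enriched category in which joins of $\delta$-chains of
morphisms exist and are preserved by composition. Then every cocone of embedding
pairs over a $\delta$-chain that satisfies~\eqref{eq:join} is a bilimit.
\end{enumerate}
\end{proposition}
Hence the bilimits in $\Dom$ are exactly the cocones satisfying~\eqref{eq:join},
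and $\Dom_\kappa$ is closed under bilimits of chains of length at most $\kappa$.

\subsection{Weighted relations}

A \emph{complete semiring} is a semiring $S$ in which every family has a sum.
These sums extend the finite ones, are invariant under regrouping, and are
preserved by multiplication on either side. No order is involved. A sum vanishes
only if all its terms do, because $s+t=0$ implies
$0=\sum_{n\in\N}(s+t)=s+\sum_{n\in\N}(t+s)=s$.

The category $\Mat(S)$ has sets as objects. Its morphisms $X\to Y$ are functions
$X\times Y\to S$, composed by $(g\circ f)(x,z)=\sum_y f(x,y)\,g(y,z)$. This is
the Kleisli category of the monad $X\mapsto S^X$. The empty set is a zero object
and disjoint unions are coproducts. We write $\Mat_\kappa(S)$ for the full
subcategory of sets of cardinality at most $\kappa$. For the Boolean semiring we
obtain the categories $\Rel$ and $\Rel_\kappa$ of sets and relations.

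\section{Motivating examples}\label{sec:mot}

Functors that do not respect the order are easy to find. Three of them show what
a general theorem has to take into account.

\paragraph{Direct images.}
Send a set to its powerset and a relation to its direct image function. This
endofunctor of $\Rel$ is not locally monotone, and by Cantor's theorem it has no
fixpoint. Some bound on growth is therefore necessary.

\paragraph{Observing divergence.}
A bound on growth is not sufficient in every category. Consider the Kleisli
category of the subdistribution monad, restricted to countable sets. Put
$FX=X+\{*\}$. Let $Ff$ send $*$ to $*$, and send $x$ to the distribution obtained
from $f(x)$ by giving the missing mass to $*$. This defines a functor, and
$a\colon F\N\to\N$ with $a(*)=0$ and $a(n)=n+1$ is a fixpoint.

Take the coalgebra $c\colon\{x\}\to F\{x\}$ with $c(x)=x$. A solution
of~\eqref{eq:hylo} is a subdistribution $s$ on $\N$ with
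\[
 s(n+1)=s(n)\qquad\text{and}\qquad s(0)=1-\textstyle\sum_n s(n).
\]
The first equation forces $s=0$, which contradicts the second. So $F$ has no
canonical fixpoint.

The same argument works for partial functions, that is, for strict maps between
flat domains. There $F$ extends to $\Dom$: send $X$ to the flat domain whose
non-bottom elements are all the elements of $X$. Thus an endofunctor of $\Dom$
may have a countable fixpoint and no canonical one. Note that this functor does
not preserve $\Dom_{\aleph_0}$, since it sends the lattice $\mathcal P\N$ to an
uncountable flat domain.

\paragraph{Infinite sequences.}
Let $FX=X^\omega$, with relations lifted componentwise. This functor restricts to
$\Rel_\kappa$ whenever $\kappa^{\aleph_0}=\kappa$. It is not locally continuous.
Indeed, $\id_\N$ is the union of the partial identities on the sets
$\{0,\dots,n\}$, and the sequence $(0,1,2,\dots)$ lies in none of the sets
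$\{0,\dots,n\}^\omega$. For uncountable bounds we shall therefore need longer
chains.

\section{Automatic Continuity}\label{sec:auto}

We first isolate the counting argument of the Introduction. The following
notation is fixed for the rest of the paper.

\begin{assumption}\label{ass:card}
$\kappa$ is an infinite cardinal, and $\lambda$ is the least cardinal with
$\kappa^\lambda>\kappa$.
\end{assumption}
We have $\aleph_0\le\lambda\le\kappa$. In the most important case,
$\kappa=\lambda=\aleph_0$.

Let $N$ be the tree of all sequences in $\kappa$ of length less than $\lambda$,
ordered by prefix. Its root is the empty sequence. A \emph{branch} is a sequence
$\alpha\colon\lambda\to\kappa$. By the choice of $\lambda$, \emph{there are
$\kappa$ nodes and more than $\kappa$ branches}. Write $\alpha|i$ for the prefix
of $\alpha$ of length $i$. Let $d(\alpha,\beta)$ be the first position at which
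$\alpha$ and $\beta$ differ, with $d(\alpha,\alpha)=\lambda$. Put
\[
 P_\alpha=\{\alpha|i : i<\lambda\},\qquad
 Q_\beta=\{(\beta|i)^\frown\xi : i<\lambda,\ \xi<\kappa,\ \xi\ne\beta(i)\}.
\]
So $Q_\beta$ consists of the nodes that have just left $\beta$, and does not
contain the root. We shall use two facts.
\begin{enumerate}[(T1)]
\item $P_\alpha\cap Q_\beta$ is empty if $\alpha=\beta$, and is a singleton
otherwise.
\item For $i<\lambda$, we have $\beta|i\in P_\alpha$ iff $i\le d(\alpha,\beta)$.
\end{enumerate}

\begin{definition}\label{def:obs}
A category is \emph{$\kappa$-observable} if each hom-set carries a partial order
and a topology such that
\begin{enumerate}[(a)]
\item the topology has a base of at most $\kappa$ sets;
\item every set ${\downarrow}h=\{f : f\sqsubseteq h\}$ is closed;
\item postcomposition with any morphism is continuous.
\end{enumerate}
\end{definition}

\begin{example}\label{ex:obs}
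$\Rel_\kappa$ is $\kappa$-observable, with the inclusion order and the topology
generated by the sets $\{R : (x,y)\in R\}$.

$\Dom_\kappa$ is $\kappa$-observable, with the pointwise order and the topology
generated by the sets $\{f : f(x)\in U\}$ for Scott-open $U$. Conditions (b) and
(c) are immediate. For (a), suppose that $f(x)\in U$. Then there are basis
elements $b\ll x$ and $c\in U$ with $c\ll f(b)$, and every $g$ with $c\ll g(b)$
has $g(x)\in U$. So the sets $\{g : c\ll g(b)\}$ form a subbase.

Subcategories of $\kappa$-observable categories are $\kappa$-observable.
\end{example}

\begin{definition}
Let $u\colon X\to Y$ be a morphism of $\C$ and let $V\subseteq\C(X,Y)$. A
\emph{fooling family} for $(u,V)$ consists of an object $W$ and, for every branch
$\alpha$, morphisms $a_\alpha\colon X\to W$ and $b_\alpha\colon W\to Y$ such that
\[
 b_\alpha\circ a_\alpha=u\qquad\text{and}\qquad
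 b_\beta\circ a_\alpha\in V\ \text{ for }\alpha\ne\beta .
\]
\end{definition}
This notion mentions only composition, so all functors preserve it. It is also
self-dual: exchanging the $a_\alpha$ and the $b_\alpha$ gives a fooling family in
$\C^\op$.

\begin{lemma}[Fooling Lemma]\label{lem:fool}
Suppose that $(u,V)$ has a fooling family in $\C$, and let $F\colon\C\to\D$ be any
functor into a $\kappa$-observable category. If $Fv\sqsubseteq h$ for all
$v\in V$, then $Fu\sqsubseteq h$.
\end{lemma}
\begin{proof}
Suppose that $Fu$ lies in the complement $O$ of ${\downarrow}h$, which is open.
For each branch $\alpha$ we have $Fb_\alpha\circ Fa_\alpha\in O$. By (c) there is
a basic open neighborhood $O_\alpha$ of $Fa_\alpha$ in $\D(FX,FW)$ such that
$Fb_\alpha\circ g\in O$ for all $g\in O_\alpha$. There are more branches than
basic open sets, so $O_\alpha=O_\beta$ for some $\alpha\ne\beta$. Then
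$F(b_\beta\circ a_\alpha)\in O$. This is impossible, because
$b_\beta\circ a_\alpha\in V$. \qed
\end{proof}

\begin{remark}\label{rem:credit}
The name comes from the fooling sets used for lower bounds on non-deterministic
automata~\cite{Birget}. Counting with large almost disjoint families is an
established tool for set functors. It underlies the results of Trnkov\'a,
Ad\'amek and Koubek on initial algebras over sets of bounded size;
see~\cite{Adamek21}. Elliott et al.~\cite{Elliott} prove automatic continuity for
homomorphisms from several monoids into second countable topological semigroups.
One of these monoids consists of all relations on $\N$, and local continuity on
$\Rel_{\aleph_0}$ is essentially their theorem for it. We do not claim that
special case as new.
\end{remark}

\subsection{Domains}

\begin{theorem}[Automatic continuity]\label{thm:auto}
Let $\K$ be a full subcategory of $\Dom_\kappa$ closed under products of at most
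$\kappa$ objects, and let $\D$ be $\kappa$-observable. Every functor $\K\to\D$ or
$\K^\op\to\D$ is locally monotone and preserves joins of $\lambda$-chains of
morphisms. In particular, for $\kappa=\aleph_0$ every endofunctor of $\K$ is
locally continuous.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:fool} and self-duality, it suffices to find fooling families
for
\begin{enumerate}[(i)]
\item $(f,\{g\})$, whenever $f\sqsubseteq g\colon X\to Y$;
\item $(\bigsqcup_i f_i,\ \{f_i : i<\lambda\})$, for every $\lambda$-chain
$f_i\colon X\to Y$.
\end{enumerate}
Indeed, (i) gives $Ff\sqsubseteq Fg$. Then $F(\bigsqcup_i f_i)$ is an upper bound
of the $Ff_i$, and (ii) says that it is the least one.

In both cases take $W=X\times X^N$, which lies in $\K$. Put $a_\alpha(x)=(x,z)$,
where $z_w=x$ for $w\in P_\alpha$ and $z_w=\bot$ otherwise. This map is strict
and continuous.

For (i), define
\[
 b_\beta(x,z)=\begin{cases}
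   g(x)&\text{if }z_w\ne\bot\text{ for some }w\in Q_\beta,\\
   f(x)&\text{otherwise.}\end{cases}
\]
The first condition is Scott-open and $f\sqsubseteq g$, so $b_\beta$ is
continuous. It is also strict. By (T1), for $x\ne\bot$ the value
$b_\beta(a_\alpha(x))$ is $f(x)$ if $\alpha=\beta$ and $g(x)$ otherwise. At
$x=\bot$ all the maps agree.

For (ii), define
\[
 b_\beta(x,z)=\textstyle\bigsqcup\,\{f_i(x) : i<\lambda,\ z_{\beta|i}\ne\bot\}.
\]
This is the join of a possibly empty chain in $Y$, so it exists. For each $i$,
the map sending $(x,z)$ to $f_i(x)$ if $z_{\beta|i}\ne\bot$, and to $\bot$
otherwise, is strict and continuous. The map $b_\beta$ is their pointwise join,
so it is strict and continuous too. By (T2), $b_\beta\circ a_\alpha$ is
$f_{d(\alpha,\beta)}$ if $\alpha\ne\beta$, and $\bigsqcup_i f_i$ if
$\alpha=\beta$. \qed
\end{proof}

\begin{theorem}[Domains are algebraically compact]\label{thm:dom}
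Let $\K$ be a full subcategory of $\Dom_\kappa$ closed under products of at most
$\kappa$ objects and under bilimits of chains of length at most $\lambda$. Then
$\K$ is algebraically compact, and all initial chains converge at $\lambda$.

Moreover, an endofunctor of $\Dom$ has a canonical fixpoint whenever it maps
$\kappa$-based domains to $\kappa$-based domains.
\end{theorem}
\begin{proof}
$\K$ contains the zero object, as the empty product. By Theorem~\ref{thm:auto},
every $F\colon\K\to\K$ preserves the inequality $e\circ p\sqsubseteq\id$, and it
preserves equation~\eqref{eq:join} for $\lambda$-chains. So it preserves
embedding pairs and, by Proposition~\ref{prop:bilim}, bilimits of
$\lambda$-chains. Now apply Lemma~\ref{lem:chain}. The second statement is the
last part of that lemma for $\Dom_\kappa\subseteq\Dom$. \qed
\end{proof}

\begin{example}
Theorem~\ref{thm:dom} applies to $\Dom_\kappa$ itself. It also applies to the
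$\kappa$-based algebraic domains, Scott domains, bifinite domains, continuous
lattices and algebraic lattices, since these classes are closed under products
and bilimits~\cite{AJ}. Freyd showed that compactness extends to mixed
variance~\cite{Freyd91,Freyd92}. Consequently, in each of these categories the
equation $X\cong G(X,X)$ has a solution for \emph{every} functor
$G\colon\K^\op\times\K\to\K$.

Countable flat domains are closed under bilimits of $\omega$-chains, and we saw
in Section~\ref{sec:mot} that they are not algebraically compact. So closure
under products cannot be omitted.
\end{example}

\begin{remark}
Theorem~\ref{thm:auto} also holds when morphisms are not required to be strict.
We may assume that $Y$ has an element $y\ne\bot$. Take $W=X\times Y^N$, let
$a_\alpha$ put $y$ in the coordinates $w\in P_\alpha$, and define $b_\beta$ as
before. Thus every endofunctor of the cartesian closed category of countably
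based Scott domains is locally continuous.
\end{remark}

\begin{remark}
Earlier coincidence theorems for domains assume that the functor is locally
continuous~\cite{SmythPlotkin,Freyd91} or, in the weakest form known to us, that
it preserves embeddings and has a fixpoint~\cite{AMM}. Literal compactness does
have precedents of a different kind. One is separable Hilbert spaces with
contractions, an example that to our recollection is due to Freyd; another is
countable sets with partial injections. There a split monomorphism has only one
retraction, so every functor preserves embedding pairs for a trivial reason.
Those categories have neither binary products nor binary coproducts.
\end{remark}

\subsection{Algebras for a monad}

Effects such as non-determinism and probability are modeled by algebras for a
monad on domains. The maps $b_\beta$ used above need not be homomorphisms, so we
use a different object $W$. In this subsection $\kappa=\lambda=\aleph_0$.

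\begin{lemma}\label{lem:treepower}
If $Y$ is a countably based domain, then so is the poset $Y^{(N)}$ of monotone
maps from the tree $N$ to $Y$, ordered pointwise.
\end{lemma}

\begin{theorem}\label{thm:em}
Let $M$ be any monad on $\Dom_{\aleph_0}$ that preserves the one-point domain.
Then every endofunctor of the category of Eilenberg--Moore algebras for $M$ is
locally continuous, and this category is algebraically compact.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:auto}, $M$ is locally continuous. So joins of $\omega$-chains
of homomorphisms are homomorphisms. The one-point algebra is final, and it is
initial because it is free on the initial object.

Consider an $\omega$-chain of embedding pairs of algebras, and its bilimit
$(e_i,p_i)$ in $\Dom_{\aleph_0}$. The forgetful functor creates limits, so the
$p_i$ form a limit cone of algebras. Each $e_i$ is a homomorphism, because the
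maps $p_k\circ e_i$ are connecting maps of the chain. By
Proposition~\ref{prop:bilim}.2, we have a bilimit of algebras. The category of
algebras is $\aleph_0$-observable, with the orders and topologies inherited from
$\Dom_{\aleph_0}$. As in Theorems~\ref{thm:auto} and~\ref{thm:dom}, it only
remains to find fooling families of types (i) and (ii).

Let the target algebra be $y\colon MY\to Y$. Put $W=Y^{(N)}$, with evaluations
$\ev_w\colon W\to Y$. If $v$ is a prefix of $w$, then $\ev_v\sqsubseteq\ev_w$, and
so $y\circ M\ev_v\sqsubseteq y\circ M\ev_w$. Hence the maps $y\circ M\ev_w$ are
the components of a morphism $MW\to W$. The evaluations are jointly monic, so
this morphism is an algebra structure. For the same reason, a morphism from an
algebra to $W$ is a homomorphism iff all its components are.

In both cases let $b_\beta=\bigsqcup_n\ev_{\beta|n}$, which is a homomorphism.
For (i), let the component of $a_\alpha$ at $w$ be $f$ if $w\in P_\alpha$, and $g$
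otherwise. For (ii), let it be $f_n$, where $n$ is the length of the longest
common prefix of $w$ and $\alpha$. Both families are monotone in $w$, so they
define homomorphisms into $W$. For $\alpha=\beta$, the composite
$b_\beta\circ a_\alpha$ is $f$ in case (i) and $\bigsqcup_n f_n$ in case (ii).
For $\alpha\ne\beta$, it is $g$ and $f_{d(\alpha,\beta)}$ respectively. \qed
\end{proof}

\begin{example}
The theorem covers the Hoare, Smyth and Plotkin powerdomains and the monad of
probability valuations~\cite[Section 6.2]{AJ}. For the Hoare powerdomain we get
the category of countably based continuous lattices and maps preserving all
joins.
\end{example}

\section{Relations and Weighted Relations}\label{sec:rel}

We now turn to the Kleisli categories used for non-deterministic and weighted
automata. Here we can do without an order on the weights.

\begin{assumption}\label{ass:S}
$S$ is a complete semiring in which $0\ne1$, there are no zero divisors, and
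$st=1$ implies $ts=1$.
\end{assumption}
Examples are the Booleans, $\N\cup\{\infty\}$, $[0,\infty]$, the tropical
semiring, and the semirings of languages of words or of Mazurkiewicz traces. The
size of $S$ is arbitrary. Since neither sums nor products of nonzero elements
vanish,
\[
 \supp f=\{(x,y) : f(x,y)\ne0\}
\]
defines a functor $\supp\colon\Mat(S)\to\Rel$. We apply the Fooling Lemma through
this functor. Sums of matrices are taken entrywise.

\begin{proposition}\label{prop:supp}
Let $F$ be any endofunctor of $\Mat_\kappa(S)$. For all $f,h,h_i\colon X\to Y$:
\begin{enumerate}
\item $\supp Ff\subseteq\supp F(f+h)$;
\item $\supp F\bigl(\sum_{i<\lambda}h_i\bigr)\subseteq
       \bigcup_{k<\lambda}\supp F\bigl(\sum_{i\le k}h_i\bigr)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Take $W=N\times X$. Let $a_\alpha\colon X\to W$ have entry $1$ at $(x,(w,x))$ for
$w\in P_\alpha$, and $0$ elsewhere. A morphism $b\colon W\to Y$ is a family of
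morphisms $b^w\colon X\to Y$ indexed by the nodes, and
\[
 b\circ a_\alpha=\textstyle\sum_{w\in P_\alpha}b^w .
\]
For 1, let $b_\beta$ be $f$ at the root, $h$ at the nodes of $Q_\beta$, and $0$
elsewhere. By (T1), $b_\beta\circ a_\alpha$ is $f$ if $\alpha=\beta$ and $f+h$
otherwise.

For 2, let $b_\beta$ be $h_i$ at $\beta|i$, and $0$ elsewhere. By (T2),
$b_\beta\circ a_\alpha$ is $\sum_{i<\lambda}h_i$ if $\alpha=\beta$ and
$\sum_{i\le d(\alpha,\beta)}h_i$ otherwise.

In both cases apply Lemma~\ref{lem:fool} to
$\supp\circ F\colon\Mat_\kappa(S)\to\Rel_\kappa$. \qed
\end{proof}

We call $(e,p)\colon A\lhd B$ an \emph{embedding pair} of $\Mat(S)$ if there are
an injection $j\colon A\to B$ and invertible weights $u_a\in S$ such that
\[
 e(a,ja)=u_a,\qquad p(ja,a)=u_a^{-1},
\]
and all other entries are $0$. These pairs satisfy the requirements of
Section~\ref{sec:prelim}. The \emph{image} of the pair is $j[A]$. We have
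$e\circ p=\pi_{j[A]}$, where $\pi_{B'}$ denotes the partial identity matrix on a
subset $B'\subseteq B$.

\begin{lemma}\label{lem:retract}
Let $(e,p)\colon A\lhd B$ be a retraction pair in $\Mat(S)$. Then $|A|\le|B|$.
The pair is an embedding pair if $\supp(e\circ p)$ is contained in the diagonal,
or if $A$ and $B$ are finite and of equal size.
\end{lemma}

\begin{lemma}\label{lem:union}
Every chain of embedding pairs in $\Mat(S)$ has a bilimit. A cocone of embedding
pairs is a bilimit iff their images cover its vertex. In particular,
$\Mat_\kappa(S)$ is closed under bilimits of chains of length at most $\kappa$.
\end{lemma}

\begin{theorem}[Weighted relations are algebraically compact]\label{thm:mat}
$\Mat_\kappa(S)$ is algebraically compact, and all initial chains converge at
$\lambda$. In particular, $\Rel_\kappa$ is algebraically compact.
\end{theorem}
\begin{proof}
We check the hypotheses of Lemma~\ref{lem:chain} for an arbitrary endofunctor
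$F$. Let $(e,p)\colon A\lhd B$ be an embedding pair with image $B'$. Then
$\id_B=e\circ p+\pi_{B\setminus B'}$, so Proposition~\ref{prop:supp}.1 gives
\[
 \supp(Fe\circ Fp)\subseteq\supp\id_{FB}.
\]
By Lemma~\ref{lem:retract}, $(Fe,Fp)$ is an embedding pair.

Next let $(e_i,p_i)_{i<\lambda}$ be a bilimit with vertex $B$. Its images $B_i$
increase and cover $B$. Let $h_i$ be the partial identity on
$B_i\setminus\bigcup_{k<i}B_k$. Then $\sum_{i\le k}h_i=e_k\circ p_k$ and
$\sum_{i<\lambda}h_i=\id_B$. By Proposition~\ref{prop:supp}.2,
\[
 \supp\id_{FB}\subseteq\textstyle\bigcup_{k<\lambda}\supp(Fe_k\circ Fp_k).
\]
So the images of the pairs $(Fe_k,Fp_k)$ cover $FB$. By Lemma~\ref{lem:union},
these pairs form a bilimit. \qed
\end{proof}

Unlike in $\Dom$, a single fixpoint of an endofunctor of $\Mat(S)$ already bounds
its growth on all smaller objects. This gives a complete description of when the
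coincidence holds.

\begin{theorem}[Any fixpoint yields a canonical one]\label{thm:large}
For every endofunctor $F$ of $\Mat(S)$, and in particular of $\Rel$, the following
are equivalent:
\begin{enumerate}
\item $|FK|\le|K|$ for some set $K$;
\item $F$ has a fixpoint;
\item $F$ has an initial algebra;
\item $F$ has a final coalgebra;
\item $F$ has a canonical fixpoint.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly 5 implies 3 and 4, and each of these implies 2. By
Lemma~\ref{lem:retract}, 2 implies 1.

Assume 1. Every set $X$ with $|X|\le|K|$ is a retract of $K$. Hence $FX$ is a
retract of $FK$, and $|FX|\le|K|$ by Lemma~\ref{lem:retract}.

If $K$ is infinite, then $F$ restricts to $\Mat_\kappa(S)$ for $\kappa=|K|$. The
proof of Theorem~\ref{thm:mat}, with the last part of Lemma~\ref{lem:chain},
gives 5.

If $K$ is finite, apply $F^n$ to the pair $\emptyset\lhd F\emptyset$. We get
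retraction pairs $F^n\emptyset\lhd F^{n+1}\emptyset$, whose components are the
connecting morphisms of the initial and final chains. The sizes $|F^n\emptyset|$
are non-decreasing and bounded by $|K|$, so two consecutive ones are equal. By
Lemma~\ref{lem:retract}, the corresponding pair is an embedding pair whose
injection is bijective. Its components are therefore mutually inverse, which
gives 5. \qed
\end{proof}

\begin{example}[Compactness without an order]\label{ex:unordered}
Let $S=\mathbb Z\cup\{\mathbf 0,\infty\}$, where $\mathbf 0$ is a new zero,
distinct from the integer $0$. To sum a family, discard all terms $\mathbf 0$.
The sum is $\mathbf 0$ if nothing remains, the integer sum if a nonempty finite
family of integers remains, and $\infty$ otherwise. In a product, $\mathbf 0$
absorbs everything, $\infty$ absorbs everything else, and integers multiply as
usual. Then $S$ satisfies Assumption~\ref{ass:S}, so $\Mat_\kappa(S)$ is
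algebraically compact.

However, this category has no order enrichment in which the zero morphisms are
least and copairing is monotone, as they are in~\cite{BMSZ}. In such an
enrichment, addition on the hom-set $S$ of a singleton would be monotone, since
$s+t$ is the composite of the diagonal with the copairing $[s,t]$. We would get
\[
 0=0+\mathbf 0\ \sqsubseteq\ 0+1=1+\mathbf 0\ \sqsubseteq\ 1+(-1)=0,
\]
and so the integers $0$ and $1$ would be equal.
\end{example}

\begin{example}[The cardinal $\lambda$ is optimal]
Let $FX=\coprod_{i<\lambda}X^i$, with relations lifted componentwise. This is an
endofunctor of $\Rel_\kappa$. Its initial chain is an increasing chain of sets of
well-founded trees. For $i<\lambda$, let $t_i$ be the tree whose root has the
children $(t_k)_{k<i}$. By induction, $t_i$ first appears at stage $i+1$. So the
chain does not converge before $\lambda$.

Also, all endofunctors of $\Rel_\kappa$ are locally continuous if and only if
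$\kappa^{\aleph_0}>\kappa$. One direction is Proposition~\ref{prop:supp} with
$\lambda=\aleph_0$. The other is the last example of Section~\ref{sec:mot}.
\end{example}

\begin{remark}
The coincidence theorem of Hasuo, Jacobs and Sokolova~\cite{HJS} concerns locally
monotone liftings of set functors that preserve $\omega$-colimits. It treats the
powerset, lift and subdistribution monads alike. For arbitrary functors the three
behave differently: Theorem~\ref{thm:large} holds for the first, and by
Section~\ref{sec:mot} it fails for the other two.

There is also a contrast with sets and functions. Countable sets lack some final
coalgebras, and for sets of size at most $\aleph_1$ the existence of all final
coalgebras is equivalent to the continuum hypothesis~\cite{Adamek21}. Our
theorems make no assumption on cardinal arithmetic.
\end{remark}

\section{Systems with Internal Behavior}\label{sec:internal}

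The framework of~\cite[Sections 4 and 5]{BMSZ} assumes that the functors and
monads involved are locally continuous and that certain initial algebras exist.
In $\Rel_{\aleph_0}$ and $\Dom_{\aleph_0}$ we have shown all of this to be
automatic. So the trace semantics, the sound elimination of internal transitions
and the quotient semantics of that paper are available there for every transition
type and every monad quotient.

The law behind the soundness of elimination is available more widely. Let
$(T,\eta,\mu)$ be a monad on a category with binary coproducts, such that every
functor $T(\Id+Y)$ has a canonical fixpoint. The \emph{canonical solution}
$e^\dagger\colon X\to TY$ of $e\colon X\to T(X+Y)$ is the morphism $s$
of~\eqref{eq:hylo} for the coalgebra $e$ and the algebra
$\mu\circ T[\id,\eta]\colon T(TY+Y)\to TY$. The \emph{double dagger law} states
that
\[
 e^{\dagger\dagger}=(T(\nabla+\id)\circ e)^\dagger
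 \qquad\text{for all }e\colon X\to T(X+X+Y),
\]
where $\nabla$ is the codiagonal. The following criterion is due, in dual form,
to Simpson and Plotkin. We recall its proof in the appendix.

\begin{proposition}[\cite{SimpsonPlotkin}]\label{prop:SP}
If $T(\Id+Y)$ and $T(\Id+\Id+Y)$ have canonical fixpoints for all $Y$, then
canonical solutions satisfy the double dagger law.
\end{proposition}

\begin{corollary}\label{cor:dagger}
Canonical solutions exist and satisfy the double dagger law for
\begin{enumerate}
\item every monad on $\Dom_\kappa$ or on $\Mat_\kappa(S)$;
\item every monad $T$ on $\Mat(S)$ such that $T(\Id+Y)$ has a fixpoint for all
$Y$.
\end{enumerate}
\end{corollary}
\begin{proof}
Item 1 follows from Proposition~\ref{prop:SP} and Theorems~\ref{thm:dom}
and~\ref{thm:mat}. Coproducts in $\Dom_\kappa$ are coalesced sums.

For item 2, Theorem~\ref{thm:large} gives canonical fixpoints of the functors
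$T(\Id+Y)$. Given $Y$, choose an infinite set $Y'\supseteq Y$ and a fixpoint
$Z\cong T(Z+Y')$. The set $K=Z+Y'$ satisfies $K+K+Y\cong K$, so
$|T(K+K+Y)|=|Z|\le|K|$. By Theorem~\ref{thm:large}, $T(\Id+\Id+Y)$ has a
canonical fixpoint, and Proposition~\ref{prop:SP} applies. \qed
\end{proof}

\section{Discussion}\label{sec:discussion}

For domains and relations of bounded size, the restriction to enriched functors
is not needed for algebraic compactness. In the countably based case it is no
restriction at all. The reason is that an inequality or a join of morphisms can
be expressed by a large family of composites through one small object, and every
functor has to preserve those composites.

The method has limits. For domains we used continuity to obtain small bases for
the topologies on hom-sets, and we make no claim about arbitrary cpos of bounded
size. Theorem~\ref{thm:em} is confined to countably based domains, since for
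larger $\kappa$ our argument only shows that the monad preserves joins of
$\lambda$-chains. We also do not know whether Theorem~\ref{thm:mat} holds for all
complete semirings.

The main question left open is to characterize the monads on sets whose Kleisli
categories satisfy Theorem~\ref{thm:large}. Subdistributions fail because the
missing mass can be turned into an observable outcome. It would be interesting to
know whether every failure is of this kind.

\appendix

\section{Proofs of Section~\ref{sec:prelim}}

\begin{proof}[of Lemma~\ref{lem:chain}]
$F$ acts on $\E$ by $(e,p)\mapsto(Fe,Fp)$. Form its initial chain $(I_i)$ in
$\E$, taking bilimits at limit ordinals. Since $F$ preserves the bilimit at
$\lambda$, both $I_\lambda$ and $FI_\lambda$ are colimits in $\E$ of the chain
$(I_{i+1})_{i<\lambda}$. The connecting pair
$(e,p)\colon I_\lambda\lhd FI_\lambda$ is the comparison between them. It is
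therefore invertible in $\E$, that is, $e$ and $p$ are mutually inverse.

By the definition of a bilimit, the first components of the connecting pairs form
the initial chain of $F$ in $\C$, and the second components form its final chain.
Both converge at $\lambda$. So $p=e^{-1}$ is an initial algebra and $e=p^{-1}$ is
a final coalgebra. In a larger category as in the statement, the same two chains
are the initial and final chains of the extension of $F$. \qed
\end{proof}

Item 1 of Proposition~\ref{prop:bilim} is in~\cite[Section 3.3]{AJ}. We recall the
proof of item 2, to show that it works for chains of any length.

\begin{proof}[of Proposition~\ref{prop:bilim}.2]
Let $(e_{ik},p_{ki})$ be the connecting pairs, and let $(g_i)$ be a cocone on the
$e_{ik}$. For $i\le k$ we have
$g_i\circ p_i=g_k\circ e_{ik}\circ p_{ki}\circ p_k\sqsubseteq g_k\circ p_k$. So
$g=\bigsqcup_k g_k\circ p_k$ exists, and
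\[
 g\circ e_i=\textstyle\bigsqcup_{k\ge i}g_k\circ p_k\circ e_k\circ e_{ik}=g_i .
\]
By~\eqref{eq:join}, $g$ is the only morphism with this property. Dually, a cone
$(q_i)$ on the $p_{ki}$ factors uniquely through $q=\bigsqcup_k e_k\circ q_k$. If
the $(g_i,q_i)$ are embedding pairs, then $q\circ g=\bigsqcup_k e_k\circ p_k=\id$
and $g\circ q=\bigsqcup_k g_k\circ q_k\sqsubseteq\id$. So $(g,q)$ is an embedding
pair, and the cocone is also a colimit in $\E$. \qed
\end{proof}

\section{Proofs of Section~\ref{sec:auto}}

\begin{proof}[of Lemma~\ref{lem:treepower}]
Directed joins and the least element of $Y^{(N)}$ are pointwise. Let $B\ni\bot$
be a countable basis of $Y$. Call $c\in Y^{(N)}$ \emph{elementary} if it takes
values in $B$ and there is a finite, nonempty, prefix-closed $N_0\subseteq N$
such that $c_w=c_{w'}$ for all $w$, where $w'$ is the longest prefix of $w$ in
$N_0$. There are countably many elementary maps. For $z\in Y^{(N)}$, let $D_z$ be
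the set of elementary $c$ with $c_w\ll z_w$ for all $w$. We check three
properties, which show that the elementary maps form a basis.

First, each $c\in D_z$ is way below $z$. A directed set with join above $z$ has a
member that is above $c$ at the finitely many nodes of $N_0$. That member is
monotone, so it is above $c$ everywhere.

Second, $D_z$ is directed. It contains the constant map $\bot$. Given
$c,c'\in D_z$, we may use the same $N_0$ for both. Go through $N_0$ from the root.
At $w$, choose $c''_w\in B$ way below $z_w$ and above $c_w$, $c'_w$ and the value
chosen at the parent of $w$, if there is one. This is possible because all these
elements are way below $z_w$. Extending by longest prefixes gives an upper bound
$c''\in D_z$.

Third, the join of $D_z$ is $z$. If $b\in B$ and $b\ll z_w$, then the map with
value $b$ at $w$ and its extensions, and $\bot$ elsewhere, belongs to $D_z$. \qed
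\end{proof}

\section{Proofs of Section~\ref{sec:rel}}

\begin{proof}[of Lemma~\ref{lem:retract}]
Since $(p\circ e)(a,a)=1$, we can choose $ja\in B$ with $e(a,ja)\ne0$ and
$p(ja,a)\ne0$. Since $\supp$ is a functor and $p\circ e=\id$,
\begin{equation}\label{eq:cross}
 e(a,b)\ne0\ \text{ and }\ p(b,a')\ne0\quad\text{imply}\quad a=a'.
\end{equation}
Hence $j$ is injective and $|A|\le|B|$.

We claim that, under either further hypothesis, $e(a,b)\ne0$ or $p(b,a)\ne0$
implies $b=ja$. Suppose first that $\supp(e\circ p)$ lies in the diagonal. If
$e(a,b)\ne0$, then $(e\circ p)(ja,b)\ne0$. If $p(b,a)\ne0$, then
$(e\circ p)(b,ja)\ne0$. Either way $b=ja$. Suppose next that $A$ and $B$ are
finite of equal size. Then $j$ is bijective, so $b=ja'$ for some $a'$,
and~\eqref{eq:cross} gives $a'=a$ in both cases.

By the claim, $1=(p\circ e)(a,a)=e(a,ja)\,p(ja,a)$. By Assumption~\ref{ass:S},
these two weights are mutually inverse. \qed
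\end{proof}

\begin{proof}[of Lemma~\ref{lem:union}]
Let the chain $(A_i)$ have injections $j_{ik}$ and weights $u_{ik}(x)$. For
$i\le k\le l$ we have $u_{il}(x)=u_{ik}(x)\,u_{kl}(j_{ik}x)$. For $y\in A_k$, let
$i$ be least such that $y=j_{ik}x$ for some $x$, and put $c_k(y)=u_{ik}(x)$. Then
$c_l(j_{kl}y)=c_k(y)\,u_{kl}(y)$. So the diagonal matrices with entries $c_k(y)$
form an isomorphism from the chain with the same injections and all weights $1$
to the given chain. After renaming elements, we may therefore assume that the
chain is an increasing chain of sets with inclusions. Let $A$ be its union.

A matrix with rows indexed by $A$ is the same as a compatible family of matrices
with rows indexed by the $A_i$, and likewise for columns. So the inclusions into
$A$ form a colimit in $\Mat(S)$, and their transposes form a limit. A cocone of
embedding pairs with vertex $B$ is a compatible family of injections and weights.
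It glues uniquely to an embedding pair $A\lhd B$. Thus $A$ is a bilimit. The
cocone with vertex $B$ is a bilimit iff this pair is invertible, that is, iff the
images cover $B$. \qed
\end{proof}

\section{Proofs of Section~\ref{sec:internal}}

\begin{proof}[of Proposition~\ref{prop:SP}]
Let $G$ have a canonical fixpoint $\iota$, and let $a\colon GA\to A$ be an
algebra. A \emph{uniform solution operator} assigns to each coalgebra $c$ a
morphism $s_c$ with $s_c=a\circ Gs_c\circ c$, such that $s_d\circ h=s_c$ for every
coalgebra morphism $h\colon c\to d$. There is exactly one such operator. Indeed,
$s_{\iota^{-1}}$ must be the unique algebra morphism into $A$, and it determines
all the $s_c$ by finality. The dagger is this operator for $G=T(\Id+Y)$ and
$a=\mu\circ T[\id,\eta]$.

For $k\colon Y\to Z$, both sides of
\begin{equation}\label{eq:nat}
 Tk\circ e^\dagger=(T(\id+k)\circ e)^\dagger
\end{equation}
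are uniform solution operators for the $T(\Id+Y)$-algebra
$\mu\circ T[\id,\eta\circ k]$ on $TZ$. So~\eqref{eq:nat} holds.

Now take $G=T(\Id+\Id+Y)$ and $a=\mu\circ T[\id,\id,\eta]$. Clearly
$e\mapsto(T(\nabla+\id)\circ e)^\dagger$ is a uniform solution operator. It
remains to show that $e\mapsto e^{\dagger\dagger}$ is one too. Unfolding the outer
dagger and then the inner one gives
\[
 e^{\dagger\dagger}=\mu\circ T[e^{\dagger\dagger},e^{\dagger\dagger},\eta]\circ e .
\]
Let $h\colon(X,e)\to(X',d)$ be a morphism of $G$-coalgebras. Then $h$ is a
morphism of $T(\Id+(X'+Y))$-coalgebras from $T(\id+h+\id)\circ e$ to $d$. By
uniformity and~\eqref{eq:nat},
\[
 d^\dagger\circ h=(T(\id+h+\id)\circ e)^\dagger=T(h+\id)\circ e^\dagger .
\]
So $h$ is a coalgebra morphism from $e^\dagger$ to $d^\dagger$, and therefore
$d^{\dagger\dagger}\circ h=e^{\dagger\dagger}$. \qed
\end{proof}

\end{document}
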